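\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Exact Sensitivity Laws for the Soft and Hard Onset of Phononic Frequency Combs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sensitivity of phononic frequency combs in the two-mode autoparametric model has been mapped numerically. Here the onset of the comb is solved in closed form, for every pair of detunings in the Hopf band and every relative damping. One explicit polynomial decides whether the comb grows continuously or the resonator jumps, and it enters exact leading-order laws for the intensity and spacing sensitivities. At sufficiently large primary detuning, the onset is continuous throughout the band for relative damping between $0.3557\ldots$ and $2$, and the lower constant is optimal. A jump occurs in a parameter plane previously reported to be smooth. In the continuous regime there are stable combs whose spacing responds to detuning but, to first order, not to the drive. At weak relative damping, a homoclinic bifurcation inside the comb regime gives a stronger singularity of the sensitivity than the threshold does.
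\end{abstract}

\section{Introduction}

A micromechanical resonator driven by one tone can respond with a set of equally spaced spectral lines. Such phononic frequency combs (PFCs) were predicted in \cite{cao}, observed in \cite{ganesan}, and have been developed as sensors \cite{sensors,zheng}. Designing such a sensor requires the derivatives of the comb observables with respect to both the measured quantity and the drive.

The standard model has two modes near 2:1 resonance. Qi et al.\ \cite{qi} located its comb threshold by linear stability analysis. The same equations describe the degenerate optical parametric oscillator, where this Hopf threshold was found earlier \cite{drummond,lugiato} and the instability was studied further in \cite{pettiaux}. Related work in mechanics includes \cite{miles,gobat}. Mandel and Erneux \cite{mandel} constructed the bifurcating orbit for second-harmonic generation, where the other mode is driven. In 2026 the threshold condition was extended to higher-order couplings \cite{reduced}, and subcritical and homoclinic bifurcations of combs were described in a van der Pol--Duffing oscillator \cite{batista}.

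The closest work is that of Mishra, Qi and Ganesan \cite{source}, who computed sensitivity maps on planes through one operating point. They concluded that sensitivity to the drive peaks near threshold and that the relative damping causes no discontinuities. They also anticipated that combs could be robust against drive fluctuations. Neither such maps nor linear stability analysis can establish when these statements hold.

This paper carries out the nonlinear threshold calculation with all parameters free. The method is classical Hopf theory. The contributions are explicit sensitivity laws (Theorem~1), a sharp damping bound for continuous onset (Theorem~2), the existence of drive-immune combs (Theorem~3), and a stronger singularity above threshold (Theorem~4). We know of no earlier statement of these results, although the full text of \cite{pettiaux} was not available for comparison. No simulations are used.

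\section{Mathematical Model}

The normalized envelopes of the two modes obey \cite{qi,source}
\begin{equation}
\begin{aligned}
\dot\psi_1&=-if-p\psi_1+i\psi_2^2, & p&=1+i\Delta_1,\\
\dot\psi_2&=-q\psi_2+2i\psi_1\bar\psi_2, & q&=\gamma+i\Delta_2.
\end{aligned}\label{model}
\end{equation}
Here $f>0$ is the drive, $\Delta_1,\Delta_2$ are the detunings, and $\gamma=\gamma_{21}>0$ is the relative damping. A comb is a nonconstant periodic solution, and its angular frequency $\Omega$ is the line spacing. Time averages are written $\langle\cdot\rangle$. Put
\begin{gather*}
a=1+\gamma,\quad c=1+2\gamma,\quad d=\Delta_1^2,\quad m=-2\Delta_1\Delta_2,\\
s=(1+d)/a,\quad w=\gamma s,\quad R=s+4\gamma,\\
D=m-1-d-2\gamma.
\end{gather*}
We work in the \emph{Hopf band} $D>0$, where we also put
\begin{gather*}
K=wR/D,\quad W=K+w,\quad z=i\sqrt W,\\
\rho=R/K,\quad M=\rho W=R+D,\quad e=R-3K-4w,\\
E_1=R-w+2az,\qquad E_2=e+4az.
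\end{gather*}
At fixed $\gamma$ and $\Delta_1\ne0$, the quantity $K$ takes every positive value as $\Delta_2$ crosses the band.

For constants $k>0$ and $\phi$, write
\[
\psi_1=-\tfrac i2e^{2i\phi}(q+\alpha),\qquad
\psi_2=\tfrac12\sqrt k\,e^{i\phi}(1+\beta),
\]
with $\beta=u+i\Delta_1v$ and $\alpha=x+i\Delta_1y$. Then $X=(u,v,x,y)$ satisfies
\begin{equation}
\begin{aligned}
\dot u&=-mv+x+xu+dyv,\\
\dot v&=-2\gamma v+y+yu-xv,\\
\dot x&=-x+dy-ku-\tfrac k2(u^2-dv^2)+\text{const},\\
\dot y&=-y-x-kv-kuv+\text{const}.
\end{aligned}\label{real}
\end{equation}
On a steady or periodic solution with $\langle\psi_2\rangle\neq0$, choose $k,\phi$ so that $\langle\beta\rangle=0$. The average of the last two equations is then
\begin{equation}
4fe^{-2i\phi}=2pq+k+2p\langle\alpha\rangle+k\langle\beta^2\rangle.\label{mean}
\end{equation}

The autoparametric steady state is $X=0$. Its drive $f=|2pq+k|/4$ increases with $k$. The linear part $L$ of \eqref{real} has characteristic polynomial
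\begin{align*}
\chi={}&\lambda(\lambda+2\gamma)\big((\lambda+1)^2+d\big)\\
&+k\big(2(\lambda+1)(\lambda+\gamma)+m\big)+k^2.
\end{align*}
The steady state is stable for $k<K$ and unstable for $k>K$ \cite{lugiato,qi}, so the threshold is $f_H=|2pq+K|/4$. At $k=K$,
\[
\chi=(\lambda^2+W)(\lambda^2+2a\lambda+K+R).
\]
At the root $\lambda=z$ we have $\chi_\lambda=2zE_1$ and $\chi_k=E_1+D$. Hence $\operatorname{Re}\,d\lambda/dk=aD/|E_1|^2>0$.

Thus a simple pair crosses the imaginary axis transversally while the other eigenvalues are stable. By the Hopf theorem \cite{hassard,kuz}, the nearby periodic orbits form one branch, analytic in an amplitude $\epsilon$ and in $(\Delta_1,\Delta_2,\gamma)$. The drive, frequency and time averages are even in $\epsilon$. Write
\[
f=f_H+f_2\epsilon^2+O(\epsilon^4).
\]
If $f_2>0$, these orbits are stable and the onset is \emph{soft}. If $f_2<0$, they are unstable and the onset is \emph{hard}: for $f$ slightly above $f_H$, a fixed neighborhood of the steady state contains no attractor, so the resonator must jump.

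\section{Results and Discussion}

\begin{table*}[t]
\caption{Coefficients in \eqref{AB} and \eqref{expand}. A list $[c_0,c_1,\ldots]$ denotes $c_0+c_1\gamma+\cdots$.}
\label{tab}
\small
\begin{align*}
A_{-1}&=-\gamma w^2\big(9s^2+[28,12]s+16\gamma\big)\\
A_0&=\gamma w^2R\big([-18,9]s^2-[92,4]s-48\gamma\big)\\
A_1&=\gamma w\big([-9,21,-3]s^3+[-100,24,156,36]s^2+16\gamma[-30,10,1]s-192\gamma^2\big)\\
A_2&=\gamma\big(\gamma[18,-24,-21]s^3+[-36,100,300,128]s^2+16\gamma[-14,11,2]s-64\gamma^2\big)\\
A_3&=\gamma[6,-39,-39]s^2+[1,56,224,96]s+\gamma[-28,64,32]\\
A_4&=-18\gamma as+6[1,8,2]\\[4pt]
B_{-1}&=2(1-\gamma)w^2s\\
B_0&=w^2R\big([4,-9,-1]s-4\gamma a\big)\\
B_1&=w\big([2,-11,3,4]s^2-8\gamma^2[8,1]s-32\gamma^2a\big)\\
B_2&=\gamma\big([-4,10,13,3]s^2-[6,50,16,4]s-16\gamma a\big)\\
B_3&=3\gamma a[2,1]s-[1,13,4]\\[4pt]
\Pi_{-2}&=ws\big([1,-16,1,90,32]s^2+8\gamma[6,18,13,19,4]s+16\gamma^2[-1,4,5,4]\big)\\
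\Pi_{-1}&=ws\big([2,-40,22,308,140]s^3+8\gamma[17,40,57,211,71]s^2+32\gamma^2[12,62,45,60,13]s+128\gamma^3[-4,4,7,5]\big)\\
\Pi_0&=wsR\big([1,-32,53,418,260,-56,-32]s^3+4\gamma[30,108,165,544,221,-8,-8]s^2\\
&\qquad+16\gamma^2[17,147,91,140,49,4]s+64\gamma^3[-16,3,13,8]\big)\\
\Pi_1&=w\big([-8,44,278,252,-130,-76]s^4+[38,200,658,2500,1668,-664,-360]s^3\\
&\qquad+8\gamma[27,255,274,846,424,-36,-28]s^2+32\gamma^2[-17,132,43,172,98,12]s+128\gamma^3[-25,-7,6,4]\big)\\
\Pi_2&=\gamma[12,84,127,-68,-5,30]s^4+[2,45,279,704,680,-424,-116,24]s^3\\
&\qquad+8\gamma^2[21,60,201,118,-8,4]s^2+16\gamma^2[-16,-17,-119,74,72,8]s-128\gamma^3[7,5,2]\\
\Pi_3&=6\gamma[1,5,8,21,13]s^3+[4,54,-28,90,12,164,48]s^2-8[1,14,11,79,41,-16,-16]s-32\gamma[1,17,33,11,2]\\
\Pi_4&=3\gamma[1,20,41,22]s^2+[-4,-39,-67,-32,72,24]s-8[1,13,55,39,8]\\
\Pi_5&=6a\big(3\gamma as-[1,8,2]\big)
\end{align*}
\end{table*}

With the coefficients of Table~\ref{tab}, define
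\begin{equation}
A=A_{-1}D+\sum_{n=0}^4A_nK^n,\quad
B=B_{-1}D+\sum_{n=0}^3B_nK^n,\label{AB}
\end{equation}
and
\begin{align}
\sigma&=a(R-2w-K)A-\big((R-w)e-8a^2W\big)B,\notag\\
\Xi&=3\sigma+awc^2K^2|E_2|^2+D(2aA-3eB),\notag\\
\Pi&=\Pi_{-2}D^2+\Pi_{-1}D+\sum_{n=0}^5\Pi_nK^n.\label{expand}
\end{align}
The polynomial $\Pi$ controls the growth of the comb, and $\Xi$ controls the pulling of its spacing by the drive.

\begin{theorem}[Onset laws]
Everywhere in the Hopf band,
\begin{equation}
f_2=\frac{\Pi}{8aw|E_2|^2f_H}.\label{f2}
\end{equation}
The onset is therefore soft if $\Pi>0$ and hard if $\Pi<0$. If $\Pi>0$ and $\delta=f-f_H\downarrow0$, the stable comb satisfies
\begin{align}
\langle|\psi_1|^2\rangle&=\frac{|q|^2}4+\frac{M(M+aK)}{2f_2}\,\delta+O(\delta^2),\label{m1}\\
\langle|\psi_2|^2\rangle&=\frac K4+\frac{K_2+2R(M+aK)}{4f_2}\,\delta+O(\delta^2),\label{m2}\\
\Omega&=\sqrt W+\frac{8f_H\,\Xi}{3W^{3/2}\,\Pi}\,\delta+O(\delta^2),\label{om}
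\end{align}
where $K_2=2\sigma/(awW|E_2|^2)$. These three observables are analytic in $(\delta,\Delta_1,\Delta_2,\gamma)$, so their sensitivities stay bounded. For $\theta\in\{f,\Delta_1,\Delta_2,\gamma\}$, the peak-to-peak intensities satisfy
\begin{equation}
\frac{\partial|\psi_j|^2_{\rm pp}}{\partial\theta}
=\frac{C_j}{2\sqrt{f_2\delta}}\,\frac{\partial(f-f_H)}{\partial\theta}+O(1),\label{pp}
\end{equation}
where
\[
C_1=\sqrt{4\gamma^2M^2+(M+\gamma R)^2W},\quad C_2=2K\sqrt{\rho M+c^2}.
\]
The sensitivities of the maximum and minimum of $|\psi_j|^2$ have $+\frac12$ and $-\frac12$ times this singular term.
\end{theorem}

\begin{IEEEproof}
Take $\epsilon$ to be the first Fourier coefficient of $v$, made real by a time shift. Expand $k=K+K_2\epsilon^2+\cdots$, $\Omega^2=W+W_2\epsilon^2+\cdots$, and
\begin{align*}
X={}&\epsilon(X_1e^{i\Omega\tau}+\text{c.c.})\\
&+\epsilon^2\big(X_0+(X_2e^{2i\Omega\tau}+\text{c.c.})\big)+O(\epsilon^3).
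\end{align*}
Let $N$ be the symmetric bilinear map such that $\frac12N(X,X)$ is the quadratic part of \eqref{real} at $k=K$. We use $z^2=-W$ and $m=M+w-2\gamma$ repeatedly.

\emph{First order.} The eigenvector is
\[
X_1=(\rho z-c,\ 1,\ w-2\gamma-cz,\ z+2\gamma).
\]
Elimination in $(\lambda-L)X=F$ gives $\chi v=\ell\cdot F$, where
\[
\ell=\big(k,\ \lambda((\lambda+1)^2+d)+k(\lambda+1),\ -\lambda,\ \lambda^2+\lambda+k\big).
\]
At $(\lambda,k)=(z,K)$ this is the left eigenvector
\[
\ell_1=(K,\ sz-K-2w,\ -z,\ z-w).
\]

\emph{Second order.} Since $\langle\beta\rangle=0$, averaging the first two equations of \eqref{real} gives
\[
X_0=\big(0,\ 0,\ 2(cM-\gamma R),\ 2(\gamma R-M)\big).
\]
Put $J=aK+w-2\gamma z$. The second harmonic solves
\[
(2z-L)X_2=\big(\rho J(1+z),\,-\rho J,\,\tfrac K2(d-u_1^2),\,-Ku_1\big).
\]
Using $\chi(2z)=-3WE_2$ and the elimination formula,
\begin{align*}
v_2&=-\big(cK(E_2-R)+MG\big)/(3WE_2),\\
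y_2&=2(z+\gamma)v_2+\rho J,\\
x_2&=-Ku_1-Kv_2-(2z+1)y_2,\\
u_2&=\big(\rho J(1+z)+x_2-mv_2\big)/(2z),
\end{align*}
where
\begin{align*}
G={}&(12+26\gamma)K+(4+12\gamma)w\\
&+z\big((9+6\gamma)K+(6\gamma-3)s-20\gamma\big).
\end{align*}

\emph{Third order.} Apply the elimination formula to the first harmonic. The values of $\chi_\lambda$ and $\chi_k$ give
\begin{equation}
(E_1+D)K_2-E_1W_2=T,\label{solv}
\end{equation}
where $T=\ell_1\cdot N(X_1,X_0)+\ell_1\cdot N(\bar X_1,X_2)$. These two terms are
\begin{align*}
\ell_1\cdot N(X_1,X_0)={}&2M^2(s+2z)-2RW(as+4\gamma)\\
&-2wR(M-aK+2\gamma z),\\
\ell_1\cdot N(\bar X_1,X_2)={}&2s\bar Ju_2-2(s-2)z\bar Jv_2\\
&+n_xx_2+n_yy_2,
\end{align*}
with
\begin{align*}
n_x&=2\gamma(s-K)-2(s+2\gamma)z,\\
n_y&=2\gamma(K+2z)+s\big(aK+M+2\gamma c+2\gamma(\rho-1)z\big).
\end{align*}
Insert $X_2$ and collect powers of $K$, using $DK=wR$. The result, with $A,B$ as in \eqref{AB}, is
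\begin{equation}
3WE_2T=-2c^2K^2E_1E_2+2\rho(A+6zB).\label{T}
\end{equation}
Multiply \eqref{solv} by $\bar E_1$ and take imaginary parts. Since
\[
E_1E_2=(R-w)e-8a^2W+6a(R-2w-K)z
\]
and $D=\rho w$, this gives the stated $K_2$. The imaginary part of \eqref{solv} itself then gives
\begin{equation}
W_2=K_2-\frac{\operatorname{Im}T}{2a\sqrt W}
=\frac{2\,\Xi}{3awW|E_2|^2}.\label{W2}
\end{equation}

\emph{The drive.} We have $2pq+K=W+M+i(cw-M)/\Delta_1$, and to order $\epsilon^2$,
\[
\langle\alpha\rangle=\epsilon^2(x_0+i\Delta_1y_0),\quad
\langle\beta^2\rangle=2\epsilon^2(|u_1|^2-d-2ic\Delta_1).
\]
The squared modulus of \eqref{mean} therefore yields $16f_Hf_2=(W+M)K_2+2H$, where
\begin{align*}
H={}&(W+M)\big\{M((3+2\gamma)s+8\gamma)-2awR\\
&\quad+K(2c^2-aR)\big\}+(cw-M)(4\gamma M-2cK).
\end{align*}
Collecting powers of $K$ once more shows that
\begin{equation}
(1+\rho)\sigma+aw|E_2|^2H=\Pi,\label{Pi}
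\end{equation}
which proves \eqref{f2}.\footnote{Identities \eqref{T} and \eqref{Pi} are algebraic, with conjugation read as $z\mapsto-z$. A convenient check on their transcription is the formal point $\gamma=3$, $s=-2$, $K=5$, $z=1$. There $T=56480/21$, $A=225716$, $B=36364$, $H=1486$ and $\Pi=-4826400$.}

\emph{The observables.} If $f_2>0$, then $\epsilon^2=\delta/f_2+O(\delta^2)$ is analytic, and \eqref{W2} gives \eqref{om}. The intensities are
\begin{align*}
4|\psi_1|^2&=|q|^2+2\gamma x-my+x^2+dy^2,\\
4|\psi_2|^2&=k(1+2u+u^2+dv^2).
\end{align*}
Their averages \eqref{m1} and \eqref{m2} follow from
\begin{align*}
2\gamma x_0-my_0&=2M^2-2\gamma wR,\\
|x_1|^2+d|y_1|^2&=R(aW+\gamma w),\\
K(|u_1|^2+d)&=R(M+aK).
\end{align*}
At order $\epsilon$ the intensities are sinusoids, with peak-to-peak values $\epsilon|2\gamma x_1-my_1|=C_1\epsilon$ and $2K|u_1|\epsilon=C_2\epsilon$. As $C_j>0$, their extrema are nondegenerate and depend analytically on $\epsilon$ and the parameters. Differentiation gives \eqref{pp} and the last assertion.
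\end{IEEEproof}

Equation \eqref{pp} gives an exponent and a coefficient for the threshold peaks reported in \cite{source}. It also shows a limitation of amplitude readout. All the divergent gradients are parallel to $\nabla(f-f_H)$, so drive fluctuations are amplified by the same factor as the signal.

We next determine the sign of $\Pi$. Let $\gamma_*=0.3557\ldots$ be the larger positive root of
\[
h(\gamma)=32\gamma^4+90\gamma^3+\gamma^2-16\gamma+1.
\]
This polynomial is convex for $\gamma>0$ and negative at $1/4$ and $1/3$.

\begin{theorem}[Soft and hard onset]
\begin{enumerate}
\item[(i)] If $\gamma_*\le\gamma\le2$ and $\Delta_1^2\ge3+4\gamma$, the onset is soft for every $\Delta_2$ in the band.
\item[(ii)] If $0<\gamma<\gamma_*$, then for every sufficiently large $|\Delta_1|$ the onset is hard on an interval of $\Delta_2$. The same holds for each sufficiently large $\gamma$.
\item[(iii)] For every $\gamma$, if $0<3\gamma\Delta_1^2<1+5\gamma+2\gamma^2$, the onset is hard for all sufficiently small $D>0$.
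\end{enumerate}
\end{theorem}

\begin{IEEEproof}
(i) The hypotheses give $s\ge4$ and $1/3<\gamma\le2$. We bound each coefficient in Table~\ref{tab}. Powers of $s$ refer to the expression after its common prefactor.

\emph{$\Pi_{-2}>0$.} This follows from $h(\gamma)\ge0$ and $4\gamma>1$.

\emph{$\Pi_{-1}\ge140\gamma^5s^5$.} Use $22\gamma+308\gamma^2>40$ in the leading term. The monomial $1984\gamma^3s$ absorbs $-512\gamma^3$.

\emph{$\Pi_0>0$.} Use $418\gamma^2>32$, $260>56\gamma+32\gamma^2$ and $221>8\gamma+8\gamma^2$. The monomial $2352\gamma^3s$ absorbs $-1024\gamma^3$.

\emph{$\Pi_1\ge-76\gamma^6s^5$.} In the $s^4$ term use $44\gamma>8$ and $278+252\gamma>130\gamma^2$. In the next three terms use, respectively,
\begin{gather*}
2500+1668\gamma>664\gamma^2+360\gamma^3,\\
424>36\gamma+28\gamma^2,\qquad132\gamma>17.
\end{gather*}
The unused monomial $2192\gamma^3s^2$ absorbs the constant term.

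\emph{$\Pi_2>0$.} Write $\Pi_2=\sum b_js^j$. Then $b_4>0$ because $\gamma^3\ge3\gamma-2$ and $5\gamma^2\le10\gamma$, and clearly $b_2>0$. Moreover,
\begin{align*}
4b_4+b_3&\ge\gamma^3(1212+408\gamma-444\gamma^2)>0,\\
4b_2+b_1&=8\gamma^2[52,206,566,620,112,32]>-b_0.
\end{align*}

For the next two bounds, recall that a polynomial is positive on $s\ge4$ if all partial sums in Horner's scheme at $s=4$ are positive.

\emph{$\Pi_3\ge78\gamma^5s^3$.} All Horner sums of $\Pi_3-78\gamma^5s^3$ have nonnegative coefficients in $\gamma$. The last is $32[1,24,18,29,206,96,40]$.

\emph{$\Pi_4>0$.} After the positive leading coefficient, the Horner sums are $[-4,-27,173,460,336,24]$ and $[-24,-212,252,1528,1280,96]$. Each has one sign change and is positive at $\gamma=1/3$, hence beyond it.

\emph{$\Pi_5>0$.} Indeed $\Pi_5\ge6a(10\gamma^2+4\gamma-1)$.

Only $\Pi_1K$ can be negative. Since $DK\ge\gamma s^2$ and $\gamma\le2$, the arithmetic--geometric mean inequality gives
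\[
\Pi_{-1}D+\Pi_3K^3\ge2\sqrt{10920}\,\gamma^{11/2}s^5K>76\gamma^6s^5K.
\]
Thus $\Pi>0$.

(ii) If $1/4\le\gamma<\gamma_*$, then $h(\gamma)<0$. Hence $\Pi_{-2}<0$ for large $s$, and $\Pi<0$ as $D\to\infty$. If $\gamma<1/4$, choose $\Delta_2$ so that $K=(1-4\gamma)s/3$. The leading terms in Table~\ref{tab} give
\[
\lim_{s\to\infty}\frac{\Pi}{s^6}
=-\frac{128\,a\gamma^2c^2(1-\gamma)^5}{27(1-4\gamma)^2}<0.
\]
For large $\gamma$ take $K=2s$. The limit of $\Pi/s^6$ is then a polynomial in $\gamma$ with leading term $-24\gamma^7$. In each case continuity gives an interval of $\Delta_2$.

(iii) The hypothesis says that $\Pi_5<0$, and $K\to\infty$ as $D\downarrow0$.
\end{IEEEproof}

Part (ii) shows that $\gamma_*$ cannot be lowered. Parts (ii) and (iii) show that an upper bound on $\gamma$ and a lower bound on $|\Delta_1|$ are also needed, although those in (i) are not optimized. For $\gamma<1/4$ the hard onset has a resonant origin: the chosen $K$ makes $e=o(s)$, so the second harmonic of the modulation meets the damped eigenmode.

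Part (i) covers the thresholds of the scans at $\gamma=1$ in \cite{source}. The damping scan there, at $\Delta_1=5$ and $\Delta_2=-6.5$, behaves differently. For $\gamma=1/12$ we have $s=24$, $D=233/6$ and $K=292/233$. In units of $10^6$, the first six terms of \eqref{expand} are approximately
\[
-2.6,\quad-10.6,\quad-7.7,\quad0.3,\quad1.0,\quad0.03,
\]
and the last two are below $0.001$. The onset, at $f_H\approx16.9$, is therefore hard. Along this scan $16f_H^2=(K+2\gamma+65)^2+(13-10\gamma)^2$, and both $K$ and $f_H$ increase with $\gamma$ for $\gamma<1$. Lowering $\gamma$ through $1/12$ at this fixed drive thus forces a jump, contrary to the continuity reported in \cite{source}. This point lies in the corner $\gamma\lesssim0.2$, $f\approx12$--$18$, where that study found elevated sensitivity.

We now turn to the spacing, which can separate signal from drive where the amplitudes near threshold cannot. Operating at a turning point to reject a noise source is a familiar idea in microcombs \cite{yi}, and suppression of amplitude-to-phase conversion with PFCs appears in \cite{kubena}. The next theorem proves that \eqref{model} has such points.

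\begin{theorem}[Drive-immune combs]
Fix $\gamma,\Delta_1$ as in Theorem~2(i). For every sufficiently small $\delta>0$ there is a $\Delta_2$ at which the stable comb with $f=f_H+\delta$ satisfies
\[
\frac{\partial\Omega}{\partial f}=0,\qquad
\frac{\partial\Omega}{\partial\Delta_2}=\frac{\Delta_1K}{D\sqrt W}+O(\delta)\ne0.
\]
As $\delta\downarrow0$, these detunings accumulate at zeros of $\Xi$.
\end{theorem}

\begin{IEEEproof}
As $K\to\infty$, we have $\Xi/K^5\to-3aA_4=3\Pi_5>0$. As $K\to0$, the ratio $\Xi/D^2$ tends to $2aA_{-1}-3(R-4w)B_{-1}$, which equals
\[
-2w^2\big(3[1,-2,7]s^2+4\gamma[10,7,3]s+16a\gamma^2\big)<0.
\]
Choose a compact interval of $\Delta_2$ in the band with opposite signs of $\Xi$ at its ends. Since $\Pi>0$ on it, \eqref{om} holds uniformly there, together with its derivatives. For small $\delta$, the derivative $\partial_f\Omega$ has opposite signs at the ends and so vanishes in between. At such a zero $\Xi=O(\delta)$, and the $\Delta_2$ derivatives at fixed $f$ and at fixed $\delta$ coincide. Their value is $\partial\sqrt W/\partial\Delta_2+O(\delta)$, as stated.
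\end{IEEEproof}

For $\Delta_1=5$ and $\gamma=1$, substitution gives $\Xi\approx-7\times10^8$ at $\Delta_2=-5.5$ and $\Xi\approx1.2\times10^9$ at $\Delta_2=-5$. Drive-immune combs therefore exist between these detunings, just above threshold.

Finally, the threshold need not be the most singular point of the comb state. Infinite-period bifurcations of combs are known in other models \cite{czap,batista}. In \eqref{model}, one follows from the symmetric Takens--Bogdanov unfolding.

\begin{theorem}[A stronger singularity above threshold]
Fix detunings with $m>1+d$, and put $f_0=|pq|/2$. For sufficiently small $\gamma$, the comb born at $f_H$ remains stable up to a homoclinic bifurcation at $f_G$, where
\[
f_G-f_0=\big(\tfrac54+o(1)\big)(f_H-f_0)\qquad(\gamma\to0).
\]
For every $r<1$, the quantity $(f_G-f)^r|\partial_f\Omega|$ is unbounded as $f\uparrow f_G$. A stable comb also exists just above $f_G$.
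\end{theorem}

\begin{IEEEproof}
Put $P=1+d$ and $|\Delta_2|(1+\nu)=2f/\sqrt P$. After a constant phase rotation, write $2i\psi_1=i\Delta_2(1+\nu)+\zeta$ and $\psi_2=\xi+i\eta$. Then
\begin{align*}
\dot\zeta&=-p\zeta-2\psi_2^2,\\
\dot\xi&=-\gamma\xi+\Delta_2(2+\nu)\eta+\operatorname{Re}(\zeta\bar\psi_2),\\
\dot\eta&=-\gamma\eta+\nu\Delta_2\xi+\operatorname{Im}(\zeta\bar\psi_2).
\end{align*}
At $\gamma=\nu=0$ there is a nilpotent double zero eigenvalue. Its attracting center manifold, symmetric under $\psi_2\mapsto-\psi_2$, is $\zeta=\zeta_0\xi^2+\zeta_1\xi\eta+\zeta_2\eta^2+\cdots$, where
\[
\zeta_0=-2/p,\qquad\zeta_1=-4i/p+8\Delta_2/p^2.
\]
The coefficients of $\xi^3$ and $\xi^2\dot\xi$ in the normal form are $2\Delta_2\operatorname{Im}\zeta_0$ and $2\operatorname{Re}\zeta_0+\operatorname{Im}\zeta_1$. With $\mu=4(f^2-f_0^2)/P$, the unfolding is therefore
\[
\ddot\xi=\mu\xi-2\gamma\dot\xi-\frac{2m}P\xi^3+\frac{8(m-P)}{P^2}\xi^2\dot\xi+\cdots.
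\]
Time reversal and rescaling turn it into
\[
\ddot\xi=\mu_1\xi+\mu_2\dot\xi-\xi^3-\xi^2\dot\xi+\cdots,
\]
where $\mu_1,\mu_2$ are positive multiples of $\mu,\gamma$.

The following facts are known for this family, higher-order odd terms included \cite[Ch.~4]{carr}, \cite[Sec.~7.3]{gh}. For small $\mu_1>0$, the nonzero equilibria have a Hopf bifurcation at $\mu_2=(1+o(1))\mu_1$. A double homoclinic loop, which splits transversally, occurs at $\mu_2=(\frac45+o(1))\mu_1$. Between these curves, each nonzero equilibrium is surrounded by one small hyperbolic repelling cycle. Just past the loop, the two cycles merge into one repelling cycle.

In the original time direction these cycles attract, which gives the statements on stability and on $f_G$. The saddle has trace $-2\gamma\ne0$, and the period is asymptotic to $\lambda_u^{-1}\ln(1/(f_G-f))$, where $\lambda_u$ is its unstable eigenvalue \cite{gaspard}. Hence $\Omega$ vanishes as the reciprocal of this logarithm. A bound $|\partial_f\Omega|\le C(f_G-f)^{-r}$ with $r<1$ would integrate to $\Omega=O((f_G-f)^{1-r})$, a contradiction.
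\end{IEEEproof}

\section{Conclusion}

Across the whole Hopf band, the sign of $\Pi$ determines how the two-mode comb switches on wherever $\Pi\ne0$. At a soft onset, the sensitivity of the intensity extrema diverges as an inverse square root, while those of the mean intensities and the spacing stay finite. All leading coefficients are explicit. The continuity observed in \cite{source} holds at onset throughout the region of Theorem~2(i), and fails at suitable detunings for every $\gamma<\gamma_*$. The zeros of $\Xi$ locate combs whose spacing rejects drive fluctuations to first order.

These results concern the threshold, and the branch up to the homoclinic point at weak relative damping. They do not describe every strongly driven state. In particular, it remains open whether the ridge seen in \cite{source} at $\gamma=1$ is related to the homoclinic surface found here. As in that work, the sensitivities are deterministic derivatives, and their divergence does not by itself imply better noise-limited precision \cite{yu}.

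\end{document}
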